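\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\tpar}{/\!/}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}

\title{Damped parallel transport by linearization,\\
a short proof of the stochastic characterization of Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulibaly-Pasquier characterized the Ricci flow by the equality of three
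transports along Brownian motion: the parallel transport, the damped parallel
transport, and the derivative of the flow of parallel couplings. We give a short
proof, for the same class of $C^{1,2}$ metrics. Once the manifold is embedded in
a Euclidean space, Bochner's formula says that the damped transport solves the
linearized coupling equation. One application of Gronwall's lemma then gives both
the existence and the value of the derivative. The proof needs no space-time
connection, no covariant differentiation of stochastic equations and no
differentiability theorem for flows. At the end we recover in the same way the
intrinsic martingale attached to the second derivative of the flow.
\end{abstract}

\section{$g(T-t)$-Brownian motion and its moving frame}

Throughout, $M$ is a compact connected manifold of dimension $n$, and $g(t)$,
$0\le t<T_c$, is a $C^{1,2}$ family of Riemannian metrics: one derivative in time
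and two in space exist and are jointly continuous. The forward Ricci flow is
normalized as
\begin{equation}\label{RF}
\partial_t g=-\Ric_{g(t)} .
\end{equation}

Coulibaly-Pasquier \cite[Theorem 4.4]{C} (see also \cite{ACT08}) showed that
\eqref{RF} holds exactly when the parallel transport, the damped parallel
transport and the derivative of the stochastic flow agree. This is Theorem
\ref{main} below. The first two maps are related by an ordinary differential
equation, and we compare them as in \cite{C}. The substance of the theorem is the
equality of the last two. In \cite{C} the flow is lifted to space-time and
differentiated covariantly by means of \cite[Corollary 3.17]{AT98}; the curvature
of space-time is then computed, and its parallel transport is compared with the
one defined below. The related argument of \cite[Section 3]{ACT11} also rests on
covariant differentiation of It\^o equations in space-time. We avoid these steps
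by starting from the damped transport and checking that it solves a linear
equation in $\R^N$. We take the definitions from \cite{C}, but use none of its
results.

Fix $0<T<T_c$ and $x\in M$, and put $h_t=g(T-t)$, $\dot h=\partial_th_t$. At time
$t\in[0,T]$ the symbols $\nabla$, $\Delta$, $\Ric$, $\#$ and $\|\cdot\|$ refer to
$h_t$. We write $D$ for the differential in space, $d$ for the It\^o differential
and $*d$ for the Stratonovich differential. Repeated indices $i,j,k$ are summed
from $1$ to $n$, and $B$ is a Brownian motion in $\R^n$.

At a frame $U=(u_1,\dots,u_n)$, let $H_i(t,U)$ be the horizontal lift of $u_i$,
and let $V(t,U)$ be the vertical vector which moves each $u_j$ with velocity
$-\frac12\dot h(u_j,u_k)u_k$.

\begin{definition}
Let $U_t$ solve $*dU_t=H_i(t,U_t)*dB^i+V(t,U_t)\,dt$, starting from an
$h_0$-orthonormal frame at $x$. Its base point $X_t$ is the $g(T-t)$-Brownian
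motion, and $\tpar_{0,t}=U_tU_0^{-1}$ is the parallel transport.
\end{definition}

The equation means that, for every function $\Phi(t,U)$ of class $C^{1,2}$,
\begin{equation}\label{frame}
d\Phi(t,U_t)=H_i\Phi\,dB^i+\big(\partial_t+\tfrac12H_iH_i+V\big)\Phi\,dt .
\end{equation}
From now on $u_1,\dots,u_n$ are the vectors of $U_t$.

\begin{lemma}\label{iso}
The frame $U_t$ is $h_t$-orthonormal, so $\tpar_{0,t}$ is an isometry. For a
smooth function $f$ and a smooth $1$-form $\alpha$,
\begin{align}
d\big(f(X_t)\big)&=Df(u_i)\,dB^i+\tfrac12\Delta f(X_t)\,dt,\label{ito0}\\
d\big(\alpha(u_j)\big)&=(\nabla_{u_i}\alpha)(u_j)\,dB^i
 +\tfrac12\big[(\Tr\nabla^2\alpha)(u_j)-\alpha(\dot h^{\#}u_j)\big]\,dt.
 \label{ito1}
\end{align}
\end{lemma}

\begin{proof}
The field $H_i$ moves frames by parallel transport, so it acts as $\nabla_{u_i}$
on the components of a tensor. In particular it kills the matrix
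$G=(h_t(u_j,u_k))$. With $A=(\dot h(u_j,u_k))$, equation \eqref{frame} gives
$$\dot G=A-\tfrac12(AG+GA),\qquad G_0=\Id .$$
The only solution of this linear equation is $G=\Id$. Now take for $\Phi$ the
value of $f$ at the base point, and then $\alpha(u_j)$.
\end{proof}

\begin{remark}
The coefficients in \eqref{frame} are continuous, so a solution exists, on a
suitable probability space, up to an explosion time. The lemma confines it to a
compact set, so it lives on $[0,T]$. What follows applies to any solution.
\end{remark}

\section{Damped parallel transport and Bochner's formula}

The defect in equation \eqref{RF} is the continuous symmetric tensor
$$S_t=\Ric-\dot h=\big(\Ric_{g(s)}+\partial_sg(s)\big)\big|_{s=T-t}.$$

\begin{definition}
The damped parallel transport $\W_{0,t}:T_xM\to T_{X_t}M$ is given by
\begin{equation}\label{defW}
\frac{d}{dt}\big(\tpar_{0,t}^{-1}\W_{0,t}\big)
=-\tfrac12\,\tpar_{0,t}^{-1}S_t^{\#}\,\W_{0,t},\qquad \W_{0,0}=\Id .
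\end{equation}
\end{definition}

Curvature enters the proof only through Bochner's formula
\begin{equation}\label{bochner}
(\Tr\nabla^2Df)(w)=D(\Delta f)(w)+Df(\Ric^{\#}w).
\end{equation}
It is the trace of the Ricci identity for $Df$, and holds for $C^2$ metrics. The
next computation is classical for a fixed metric (e.g.\ \cite{Hsu}). Its drift
term is the content of \cite[Theorem 3.2]{C}; we shall need the martingale term
as well.

\begin{proposition}\label{damped}
Let $v\in T_xM$ and $w_t=\W_{0,t}v$. Then, for every smooth $f$,
\begin{align}
\frac{d}{dt}\|w_t\|^2&=-S_t(w_t,w_t),\label{norm}\\
d\big(Df(w_t)\big)&=\nabla Df(u_i,w_t)\,dB^i+\tfrac12D(\Delta f)(w_t)\,dt.
\label{key}
\end{align}
In particular $w_t$ is bounded on $[0,T]$ by a deterministic constant.
\end{proposition}

\begin{proof}
Write $w_t=c^ju_j$. Equation \eqref{defW} reads $\dot c^ju_j=-\frac12S_t^{\#}w_t$.
As the frame is orthonormal, \eqref{norm} follows, and so does the bound, since
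$S$ is bounded. By \eqref{ito1} and the product rule,
$$d\big(\alpha(w_t)\big)=(\nabla_{u_i}\alpha)(w_t)\,dB^i
+\tfrac12\big[(\Tr\nabla^2\alpha)(w_t)-\alpha\big((\dot h+S_t)^{\#}w_t\big)\big]\,dt .$$
Here $\dot h+S_t=\Ric$. Take $\alpha=Df$ and apply \eqref{bochner}.
\end{proof}

\section{Derivative of the stochastic flow, characterization of the Ricci flow}

Choose any smooth embedding $\iota:M\to\R^N$; it need not be related to the
metrics. We regard points and tangent vectors of $M$ as elements of $\R^N$, with
Euclidean norm $|\cdot|$. Let $P^t_{p,q}$ be the parallel transport along the
minimal $h_t$-geodesic from $p$ to $q$. Fix $\delta>0$ so small that the nearest
point projection $r$ is smooth on the $2\delta$-neighbourhood of $M$, and that
$P^t_{p,q}$ and its derivative in $q$ are defined and continuous in $(t,p,q)$ for
$|p-q|\le4\delta$. This is possible by compactness and the inverse function
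theorem, because the Christoffel symbols are $C^1$ in space.

Near $X_t$, consider the orthonormal vector fields $E_i(t,q)=P^t_{X_t,q}u_i$. They
are parallel along every geodesic issuing from $X_t$, so
\begin{equation}\label{sync}
E_i=u_i\quad\text{and}\quad\nabla E_i=0\qquad\text{at the point }X_t .
\end{equation}
The stochastic flow couples a Brownian motion from $y$ to $X$ by parallel
transport of the noise (cf.\ \cite{Kendall}, \cite{Cranston}).

\begin{definition}
For $y\in M$ with $|y-x|<\delta$, let $X_t(y)$ be the process started at $y$ which
satisfies, for all smooth $f$,
\begin{equation}\label{flow}
d\big(f(X_t(y))\big)=Df\big(E_i(t,X_t(y))\big)\,dB^i+\tfrac12\Delta f(X_t(y))\,dt
\end{equation}
until $\tau(y)=T\wedge\inf\{t:|X_t(y)-X_t|\ge\delta\}$, and is stopped at that
time. We denote by $TX_t$ the derivative of $y\mapsto X_t(y)$ at $x$, in the
topology of semimartingales.
\end{definition}

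In a chart, \eqref{flow} is an It\^o equation with locally Lipschitz coefficients.
It therefore has a unique solution, and $X_t(x)=X_t$ by \eqref{ito0}. The existence
of $TX_t$ is part of the next proposition.

\begin{remark}
This is the flow defined in space-time by \cite[(4.2)]{C}. There the two points
have the same time coordinate, so the space component of the equation is
$d^{\nabla}X_t(y)=P^t_{X_t,X_t(y)}d^{\nabla}X_t=E_i\,dB^i$. As the $E_i$ are
orthonormal, this is \eqref{flow}. The proof below also shows that $TX_t$ does not
depend on how the process is continued after $\tau(y)$.
\end{remark}

\begin{proposition}\label{deriv}
For every $C^{1,2}$ family of metrics, $TX_t$ exists and equals $\W_{0,t}$. More
precisely, let $y_\eps$ be a $C^1$ curve in $M$ with $y_0=x$ and initial velocity
$v$, and put
$$w_t=\W_{0,t}v,\qquad \tau=\tau(y_\eps),\qquad
Z_t=\frac{X_t(y_\eps)-X_t}{\eps}-w_t .$$
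As $\eps\to0$, we have $\E\sup_{t\le\tau}|Z_t|^2\to0$ and
$\mathbb{P}(\tau<T)\to0$, and $Z\to0$ in the topology of semimartingales.
\end{proposition}

\begin{proof}
Put $Y_t=X_t(y_\eps)$, $B^0_t=t$, and
$$\sigma_0=\tfrac12\Delta\iota,\qquad \sigma_i=D\iota(E_i)\quad(1\le i\le n).$$
By \eqref{sync} and the symmetry of the Hessian,
$D\sigma_i(X_t)w_t=\nabla D\iota(u_i,w_t)$. With $f=\iota$, equations
\eqref{ito0}, \eqref{flow} and \eqref{key} thus become, on $[0,\tau]$ and with
$a$ summed from $0$ to $n$,
\begin{equation}\label{three}
dX=\sigma_a(X)\,dB^a,\qquad dY=\sigma_a(Y)\,dB^a,\qquad
dw=D\sigma_a(X)w\,dB^a .
\end{equation}
So $w$ solves the linearized equation, and it remains to estimate the error.

Extend $\sigma_a$ to $z\in\R^N$ as $\chi(z-X_t)\,\sigma_a(r(z))$, where $\chi$ is
smooth, equals $1$ on the ball of radius $\delta$, and has compact support in the
open ball of radius $2\delta$. This does not affect \eqref{three}. Now $D\sigma_a$
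is a continuous compactly supported function of $(t,U_t,z)$, so it has a
deterministic bound $C$ and a deterministic modulus of continuity in $z$. We have
$dZ=R_a\,dB^a$, where
$$R_a=\frac{\sigma_a(Y)-\sigma_a(X+\eps w)}{\eps}
+\Big[\frac{\sigma_a(X+\eps w)-\sigma_a(X)}{\eps}-D\sigma_a(X)w\Big].$$
Since $Y-X-\eps w=\eps Z$ and $w$ is bounded,
\begin{equation}\label{rest}
|R_a|\le C|Z|+\eta(\eps)
\end{equation}
with a deterministic $\eta(\eps)\to0$. The function
$m(t)=\E\sup_{s\le t\wedge\tau}|Z_s|^2$ is finite because $M$ and $w$ are bounded.
The inequalities of Doob and Cauchy--Schwarz give
$$m(t)\le C'\Big(|Z_0|^2+\eta(\eps)^2+\int_0^tm(s)\,ds\Big),$$
with $C'$ independent of $\eps$. As $Z_0\to0$, Gronwall's lemma yields $m(T)\to0$.

On $\{\tau<T\}$ we have $|Z_\tau+w_\tau|=\delta/|\eps|$, hence
$\mathbb{P}(\tau<T)\to0$. Finally $\E\int_0^\tau|R_a|^2dt\to0$ by \eqref{rest}. So
the martingale part of $Z_{\cdot\wedge\tau}$ and the total variation of its drift
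tend to $0$ in $L^2$. Since $Z=Z_{\cdot\wedge\tau}$ outside $\{\tau<T\}$, this gives
convergence in the topology of semimartingales.
\end{proof}

\begin{remark}
The estimate is the one used in textbooks for mean-square differentiability in
$\R^N$ (e.g.\ \cite{GS}); Wu \cite{Wu} has recently applied such derivatives to
couplings on a fixed Riemannian manifold. Property \eqref{sync} is also used in
\cite{ACT11}, and its analogue characterizes the Le Jan--Watanabe connection
\cite{ELL}. For a fixed metric, Huguet \cite[Section 2]{Huguet} presents Bochner's
formula and the equality $TX_t=\W_{0,t}$ as two levels of one intertwining, quoting
\cite{ACT11} for the latter. The observation made here is that, through
\eqref{three}, the former proves the latter.
\end{remark}

We can now prove the characterization.

\begin{theorem}[{\cite[Theorem 4.4]{C}}]\label{main}
For a $C^{1,2}$ family $g(t)$, $0\le t<T_c$, each of these properties implies the
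other two:
\begin{enumerate}[i)]
\item $g$ solves the forward Ricci flow \eqref{RF}.
\item For all $T<T_c$ and $x\in M$, almost surely
$\tpar_{0,t}=\W_{0,t}=TX_t$ on $[0,T]$.
\item For all $T<T_c$ and $x\in M$, almost surely $\W_{0,t}$ is an isometry from
$(T_xM,g(T))$ to $(T_{X_t}M,g(T-t))$ for all $t\in[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under i) we have $S=0$, so $\W_{0,t}=\tpar_{0,t}$ by \eqref{defW}, and Proposition
\ref{deriv} gives ii). Lemma \ref{iso} shows that ii) implies iii). Under iii),
equation \eqref{norm} at $t=0$ gives $S_0(v,v)=0$ for all $x$ and all $v\in T_xM$.
Since $S_0$ is symmetric, \eqref{RF} holds at every time $T>0$, and at time $0$ by
continuity.
\end{proof}

\begin{remark}
It is enough to assume ii) or iii) for one starting point $x$. Indeed \eqref{norm}
then shows that $S_t$ vanishes at $X_t$ almost surely, and for $t>0$ the law of
$X_t$ has full support. We recall the usual barrier argument for this last fact.
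Let $\gamma:[0,t]\to M$ be a smooth path from $x$ to any given point, and let
$\psi(s,p)=\rho^2-|p-\gamma(s)|^2$. For small $\rho>0$, the gradient of $\psi$ on
$M$ does not vanish on $\{\psi=0\}$. With $\mathcal A=\partial_s+\frac12\Delta$,
$$\mathcal A(\psi_+^3)=3\psi_+\big(\|\nabla\psi\|^2+\psi\,\mathcal A\psi\big)
\ge-K\psi_+^3$$
for some constant $K$, because the bracket is bounded, and is positive near
$\{\psi=0\}$. Hence $\E\,\psi_+^3(t,X_t)\ge e^{-Kt}\rho^6$, and
$|X_t-\gamma(t)|<\rho$ with positive probability.
\end{remark}

\section{Two martingales, second derivative of the flow}

The proof of Theorem \ref{main} is complete. In this section we show that the two
other theorems of \cite{C} follow from the same equations.

\begin{corollary}[{\cite[Theorem 3.2]{C}}]
Let $g$ be any $C^{1,2}$ family, and let $f\in C^{1,2}([0,T]\times M)$ solve
$\partial_tf=\frac12\Delta_{g(t)}f$. Then $Df(T-t,\cdot)(\W_{0,t}v)$ is a
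martingale.
\end{corollary}

\begin{proof}
The quotient $\eps^{-1}[f(T-t,Y_t)-f(T-t,X_t)]$, stopped at $\tau$, is a
martingale. As in \eqref{rest}, it differs on $[0,\tau]$ from the bounded process
$Df(T-t,\cdot)(w_t)$ by at most $C|Z_t|+o(1)$. By Proposition \ref{deriv} it
converges to that process in $L^2$ at each time.
\end{proof}

Now let $g$ be a smooth solution of \eqref{RF}, so that $\dot h=\Ric$. The extended
coefficients $\sigma_a$ are then smooth in $z$, with bounded derivatives of all
orders. Here, and only here, we use the standard theorem on Euclidean flows: the
solution of such an equation has a version which is smooth in the starting point,
with derivatives jointly continuous in time and space, and these derivatives solve
the formally differentiated equations \cite[Section 4.6]{Kunita}. Thus, almost
surely, $y\mapsto X_t(y)$ is near $x$ a smooth map from $(M,h_0)$ to $(M,h_t)$. Let
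$\theta_t=\Tr\nabla TX_t\in T_{X_t}M$ be its tension field at $x$. In \cite{C} it is
computed with the commutation formula of \cite{AT03}, which we shall not need.

\begin{theorem}[{\cite[Theorem 5.1]{C}}]
The process $\tpar_{0,t}^{-1}\theta_t$ is the martingale
$$L_t=\int_0^t\tpar_{0,s}^{-1}\Ric^{\#}u_i\,dB^i_s .$$
In particular its $g(T)$-quadratic variation is given by
$d[L,L]_t=\|\Ric(X_t)\|^2\,dt$.
\end{theorem}

\begin{proof}
For a process $\xi_t\in T_{X_t}M$ put
$\Lambda^\xi(\varphi)=D\varphi(\xi_t)+\Delta\varphi(X_t)$. Since $TX_t$ is an
isometry, the chain rule gives
$\Delta_{h_0}(\varphi\circ X_t)(x)=\Lambda^\theta(\varphi)$. Applying
$\Delta_{h_0}$ to the equation for $Y$ in \eqref{three}, we see that $\xi=\theta$
solves
\begin{equation}\label{second}
d\Lambda^\xi(\iota)=\Lambda^\xi(\sigma_a)\,dB^a,\qquad \xi_0=0 .
\end{equation}
The difference of two solutions solves the linear equation in \eqref{three} and
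starts at $0$, so it vanishes. It therefore suffices to check \eqref{second} for
$\xi_t=\tpar_{0,t}L_t$.

Here $\xi=c^ju_j$ with $dc^j=\Ric(u_i,u_j)\,dB^i$. As $\W_{0,t}=\tpar_{0,t}$,
formula \eqref{key} applies to each $u_j$, and the product rule gives
\begin{align*}
d\big(D\iota(\xi)\big)={}&\big[\nabla D\iota(u_i,\xi)+D\iota(\Ric^{\#}u_i)\big]\,dB^i\\
&+\big[\tfrac12D(\Delta\iota)(\xi)+\langle\Ric,\nabla D\iota\rangle\big]\,dt .
\end{align*}
The variation of the Laplacian is
$$(\partial_t\Delta)f=-\langle\dot h,\nabla Df\rangle
-\big\langle\operatorname{div}\dot h-\tfrac12D\Tr\dot h,\,Df\big\rangle ,$$
and the last term vanishes by the contracted Bianchi identity. Hence
$$d\big(\Delta\iota(X_t)\big)=D(\Delta\iota)(u_i)\,dB^i
+\big[\tfrac12\Delta\Delta\iota-\langle\Ric,\nabla D\iota\rangle\big]\,dt .$$
Add the two differentials. The drift is $\Lambda^\xi(\sigma_0)$. By
\eqref{bochner}, the coefficient of $dB^i$ is
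$\nabla D\iota(u_i,\xi)+(\Tr\nabla^2D\iota)(u_i)$. This equals
$\Lambda^\xi(\sigma_i)$, because $E_i$ is parallel along the geodesics issuing from
$X_t$, so that both $\nabla E_i$ and $\Tr\nabla^2E_i$ vanish at $X_t$.
\end{proof}

\end{document}
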